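\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Specialization of Integral Closure via Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13B22; Secondary 13A18, 13A30.}


\begin{abstract}
We give a short proof of the theorem of Hong and Ulrich that, for an ideal of
height at least two, taking the integral closure commutes with factoring out a
generic element. The proof applies Gauss's lemma to two valuations and uses no
cohomology. It also shows that the hypothesis of analytic unramifiedness can be
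dropped.
\end{abstract}

\maketitle

In this paper we give a direct proof of the theorem of Hong and Ulrich on the
specialization of integral closure. As usual, $\overline{I}$ stands for the
{\it integral closure} of an ideal $I$ of a commutative ring $R$. Its elements
are the roots in $R$ of the polynomials $T^m+\alpha_1T^{m-1}+\cdots+\alpha_m$
with $\alpha_i\in I^i$. Suppose that $R$ is Noetherian, locally
equidimensional, and universally catenary, and that $I=(a_1,\ldots,a_n)$ has
height at least $2$. Extend $I$ to an ideal $I'$ of the polynomial ring
$R'=R[z_1,\ldots,z_n]$ and form the {\it generic element}
$x=\sum_{i=1}^n z_ia_i$. In Theorem~\ref{main} we show that
\[ \overline{I'/(x)}=\overline{I'}/(x)\, . \]
This is \cite[Theorem 2.1]{HU}, without the additional assumption made there
that $R/\sqrt{0}$ is locally analytically unramified.

The equality was first obtained by Itoh, for parameter ideals of analytically
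unramified Cohen--Macaulay local rings (\cite[Theorem 1]{Itoh2}). Ciuperc\u{a}
proved it for ideals primary to the maximal ideal of a formally
equidimensional local ring of depth at least $2$ (\cite{C}). The proof of Hong
and Ulrich, the only one we know in their generality, develops the method of
\cite{Itoh1}. They compare the integral closures of the extended Rees algebras
of $I'$ and $I'/(x)$, embed the cokernel into a second local cohomology module,
and prove a vanishing theorem for that module. For the last step they adjoin a
root of the Rees variable, show that the resulting associated graded ring is
reduced and Noetherian, and construct a regular sequence in its normalization,
which need not be Noetherian. The same vanishing theorem underlies the version
for general elements in characteristic zero due to Hill and Lynn (\cite{HL}).

Our proof needs none of these steps. We start from one equation expressing
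that a polynomial $y\in R'$ is integral over $I'$ modulo $x$, and we choose a
Rees valuation $v$ of $I$ for which $v(y)/v(I)=p/q$ is least. Suppose that
$p<q$. Over the residue field of $v$, the equation says that the initial form
$X$ of $x$ divides that of $y$. Thus $X^q$ divides the initial form of $y^q$.
On the other hand, the choice of $v$ places the coefficients of $y^q$ in
$\overline{I^p}$, and then no power of $X$ beyond $X^p$ can divide this initial
form (Theorem~\ref{divide}). The latter fact follows from Gauss's lemma for a
valuation of the residue field. The height of $I$ serves only to make the
residue field large enough for such a valuation to exist.

Several ideas in this argument come from earlier work. Lemma~\ref{Rees} is
standard material on Rees valuations (\cite{R}, \cite[Chapter 10]{HS}), which
we prove for completeness. Theorem~\ref{divide} is an elementary counterpart of
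the principle, used by Itoh and by Hong and Ulrich, that normalizing a reduced
non-negatively graded ring creates no elements of negative degree. Controlling
the coefficients of a factor by Gauss's lemma is the usual way to prove
Kronecker's theorem on contents. Finally, selecting a divisor at which a ratio
of multiplicities is extremal is a familiar device in arguments about the
negativity of exceptional divisors (for the negativity lemma itself, see
\cite[Lemma 3.39]{KM}).

\bigskip

\section{A divisibility theorem for initial forms}

\smallskip

This section bounds the number of times a generic element can divide an
initial form. Besides lying over and Krull's principal ideal theorem, we use
the following classical facts.

\begin{enumerate}
\item[(i)] {\it The Mori--Nagata theorem.} The integral closure of a Noetherian
domain in its quotient field is a Krull domain. In particular, it is the
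intersection of its localizations at the primes of height one, these are
discrete valuation rings, and a nonzero principal ideal has finitely many
minimal primes, all of height one (\cite[4.10.5 and 4.10.3]{HS}).

\item[(ii)] {\it The dimension formula.} If $R$ is a universally catenary
Noetherian domain, $C\supset R$ is a domain finitely generated over $R$, $\q$
is a prime of $C$, and $\p=\q\cap R$, then
\[ \height(\q)+\trdeg_{\kappa(\p)}\kappa(\q)=\height(\p)+\trdeg_R C\, , \]
where $\kappa(-)$ denotes the residue field (\cite[Theorem 15.6]{M}).

\item[(iii)] {\it Existence of poles.} If $E\subset L$ are fields and
$\xi\in L$ is transcendental over $E$, then $L$ has a valuation $\mu$, with
values in an ordered abelian group, that is trivial on $E$ and satisfies
$\mu(\xi)<0$. Any valuation ring of $L$ dominating
$E[\xi^{-1}]_{(\xi^{-1})}$ gives one (\cite[Theorem 10.2]{M}).

\item[(iv)] {\it Gauss's lemma.} For a valuation $\nu$ of a field and a
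polynomial $f$ over that field, let $\nu(f)$ be the least value of a
coefficient of $f$. Then $\nu(fg)=\nu(f)+\nu(g)$. We extend all valuations to
polynomials in $z_1,\ldots,z_n$ in this way.
\end{enumerate}

Throughout the section, $R$ is a universally catenary Noetherian domain with
quotient field $K$, and $I=(a_1,\ldots,a_n)$ is a proper ideal of height at
least $2$. Let $\A=R[It,t^{-1}]$ and let $\B$ be the integral closure of $\A$
in $K(t)$. By (i), the ideal $t^{-1}\B$ has finitely many minimal primes
$Q_1,\ldots,Q_r$, and these define valuations $v_1,\ldots,v_r$ of $K(t)$ with
value group ${\mathbb Z}$. Their restrictions to $K$ are, up to scaling, the
Rees valuations of $I$.

Let $v$ be any one of the $v_j$ and let $L$ be its residue field. If $f$ is an
element of $K(t)$ or a polynomial over $K(t)$ with $v(f)\geq0$, we write $f^*$
for its residue in $L$ or in $L[z_1,\ldots,z_n]$. Let $k\subset L$ be the
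quotient field of the image of $R$, and set
\[ \xi_i=(a_it)^*\in L\, ,\qquad X=\sum_{i=1}^n z_i\xi_i\in L[z_1,\ldots,z_n]\, . \]

\begin{Lemma}\label{Rees}
With the notation above, the following hold.
\begin{enumerate}
\item[{\rm (a)}] Let $c\in R$ and let $p\geq0$ be an integer. If
$v_j(ct^p)\geq0$ for all $j$, then $c\in\overline{I^p}$.
\item[{\rm (b)}] $\trdeg_k k(\xi_1,\ldots,\xi_n)\geq2$. In particular,
$X\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The element $t^{-1}$ is a unit at every height one prime of $\B$ other than
the $Q_j$. Hence $ct^p\in\B$ by (i). Take an equation of integrality of $ct^p$
over $\A$, say of degree $N$. Its homogeneous component of degree $pN$ in $t$
gives an equation of integrality of $c$ over $I^p$.

\smallskip

\noindent (b) Say $v=v_1$. Choose $s\in\B\setminus Q_1$ lying in all the other
$Q_j$, and set $C=\A[s]$ and $\q=Q_1\cap C$. By lying over, every prime of $C$
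containing $t^{-1}$ contains some $Q_j\cap C$. If this prime lies inside $\q$,
then it avoids $s$, so $j=1$ and the prime equals $\q$. Thus $\q$ is minimal
over $t^{-1}C$, and $\height(\q)=1$ by the principal ideal theorem.

The prime $\p=\q\cap R$ contains $I=(It)t^{-1}$ and has residue field $k$.
Since $\trdeg_RC=1$, formula (ii) gives $\trdeg_k\kappa(\q)=\height(\p)\geq2$.
Finally, $\kappa(\q)=k(\xi_1,\ldots,\xi_n,s^*)$ is algebraic over
$k(\xi_1,\ldots,\xi_n)$ because $s$ is integral over $\A$.
\end{proof}

The next statement takes the place of the vanishing theorem of \cite{HU}.

\begin{Theorem}\label{divide}
Let $p,q\geq0$ be integers and let $f\in R[z_1,\ldots,z_n]$ be a polynomial
with coefficients in $\overline{I^p}$ such that $v(ft^p)=0$. If $X^q$ divides
$F=(ft^p)^*$ in $L[z_1,\ldots,z_n]$, then $q\leq p$.
\end{Theorem}

\begin{proof}
Write $F=X^qW$. As $F\neq0$, the polynomial $W$ has a coefficient
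$\omega\neq0$. By Lemma~\ref{Rees}(b), some $\xi_l$ is transcendental over
$k(\omega)$. By (iii), there is a valuation $\mu$ of $L$ that is trivial on
$k(\omega)$ and has $\mu(\xi_l)<0$. Then $\mu(X)<0$ and
$\mu(W)\leq\mu(\omega)=0$, so Gauss's lemma gives
\[ \mu(F)\leq q\,\mu(X)\, . \]

Every coefficient of $F$ has the form $\gamma=(ct^p)^*$ with
$c\in\overline{I^p}$, say
$c^N+\beta_1c^{N-1}+\cdots+\beta_N=0$ with $\beta_i\in I^{pi}$. Multiplying by
$t^{pN}$ and taking residues, we obtain
\[ \gamma^N+\sum_{i=1}^N(\beta_it^{pi})^*\,\gamma^{N-i}=0\, . \]
Here $(\beta_it^{pi})^*$ is a $k$--linear combination of monomials of degree
$pi$ in $\xi_1,\ldots,\xi_n$, so its value under $\mu$ is at least
$pi\,\mu(X)$. It follows that $\mu(\gamma)\geq p\,\mu(X)$, since otherwise
$\gamma^N$ would have smaller value than every other term of the equation.
Therefore
\[ p\,\mu(X)\leq\mu(F)\leq q\,\mu(X)\, . \]
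As $\mu(X)<0$, this forces $q\leq p$.
\end{proof}

\medskip

\section{Specialization by a generic element}

\smallskip

We now deduce the theorem of Hong and Ulrich (\cite[Theorem 2.1]{HU}), with no
assumption on the completions of the ring.

\begin{Theorem}\label{main}
Assume that the Noetherian ring $R$ is locally equidimensional and universally
catenary, and that the ideal $I=(a_1,\ldots,a_n)$ has height at least $2$. In
the polynomial ring $R'=R[z_1,\ldots,z_n]$, set $I'=IR'$ and
$x=\sum_{i=1}^nz_ia_i$. Then $\overline{I'/(x)}=\overline{I'}/(x)$.
\end{Theorem}

\begin{proof}
Equations of integrality persist modulo $x$, so
$\overline{I'}/(x)\subset\overline{I'/(x)}$. Conversely, let $y\in R'$ be
integral over $I'$ modulo $x$, say
\begin{equation}\label{eq}
y^m+\alpha_1y^{m-1}+\cdots+\alpha_m=xg\, ,\qquad \alpha_i\in I^iR',\quad g\in R'.
\end{equation}
We must show that $y\in\overline{I'}$.

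First we reduce to the setting of Section 1. Integral dependence over an ideal
can be tested modulo the minimal primes of the ring (\cite[1.1.5]{HS}). The
minimal primes of $R'$ are the ideals $PR'$ with $P$ a minimal prime of $R$,
and both (\ref{eq}) and universal catenarity pass to $R/P$. Moreover, if
$I+P\subset\p\subset\m$ with $\p$ prime and $\m$ maximal, then
\[ \height(\p/P)=\dim R_{\m}-\height(\m/\p)=\height(\p)\geq2\, , \]
because $R_{\m}$ is equidimensional and catenary. Hence we may assume that $R$
is a domain. We may also assume that $I\neq R$ and $y\neq0$.

Among $v_1,\ldots,v_r$ choose a valuation $v$ for which the ratio
$v(y)/v(t^{-1})$ is least, and put $p=v(y)\geq0$ and $q=v(t^{-1})>0$. If
$p\geq q$, then $v_j(yt)\geq0$ for all $j$. In this case the coefficients of
$y$ lie in $\overline{I}$ by Lemma~\ref{Rees}(a), and we are done.

Suppose that $p<q$. Let $\pi\in K(t)$ be an element with $v(\pi)=1$ and set
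$y_0=y/\pi^p$, so that $v(y_0)=0$. Dividing (\ref{eq}) by $\pi^{mp}$ gives
\[ y_0^m+\sum_{i=1}^m\frac{\alpha_i}{\pi^{ip}}\,y_0^{m-i}=(xt)\,h\, ,
\qquad\mbox{where}\quad h=\frac{g}{t\,\pi^{mp}}\, . \]
The coefficients of $\alpha_it^i$ lie in $\A$, so $v(\alpha_i)\geq iq>ip$.
Thus the left-hand side has value $0$ and residue $(y_0^*)^m$. We also have
$v(xt)=0$, because $(xt)^*=X\neq0$ by Lemma~\ref{Rees}(b). Gauss's lemma now
gives $v(h)=0$, and hence
\[ (y_0^*)^m=X\,h^*\, . \]
Being a nonzero linear form, $X$ is a prime element of $L[z_1,\ldots,z_n]$.
Therefore $X$ divides $y_0^*$. Since $v(\pi^qt)=0$, it follows that
$v(y^qt^p)=0$ and that $X^q$ divides
\[ (y^qt^p)^*=\big((\pi^qt)^*\big)^p\,(y_0^*)^q\, . \]

On the other hand, the choice of $v$ gives
$v_j(y^qt^p)=q\,v_j(y)-p\,v_j(t^{-1})\geq0$ for all $j$. By
Lemma~\ref{Rees}(a), the coefficients of $y^q$ lie in $\overline{I^p}$.
Theorem~\ref{divide}, applied to $f=y^q$, yields $q\leq p$, a contradiction.
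\end{proof}

A small example shows where the argument stops in height one. Let
$R={\mathbb Q}[a]$ be a polynomial ring, $I=(a^2)$, and $y=az_1$. Then
$y^2=z_1x$, although $y\notin\overline{I'}$. Here $p=1$, $q=2$, and
$(y^2t)^*=X^2\xi_1^{-1}$. Thus $\omega=\xi_1^{-1}$ in the proof of
Theorem~\ref{divide}, and no $\xi_l$ is transcendental over $k(\omega)$.

\bigskip

\end{document}
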